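# Noise-Aware Quantum Architecture Search with Provable Pareto Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise-aware quantum architecture search (QAS) balances performance under noise against CNOT count and depth. Existing methods, including the NSGA-II framework NA-QAS, do not bound their distance from the true Pareto front. We give a search with such a bound for the search space and noise model of NA-QAS. For a fixed noise level, maximum number of layers and readout norm, every $n$-qubit classifier can be pruned to $\mathrm{poly}(1/\varepsilon)$ CNOT gates, independently of $n$, while its loss grows by at most $\varepsilon$. For each fixed $\varepsilon$, the whole Pareto front can then be approximated in polynomial time without exceeding any cost budget. Under Pauli noise, the CNOT count and the exponent of the running time are both $\varepsilon^{-1}\mathrm{polylog}(1/\varepsilon)$. The count is nearly optimal, and so is the exponent under the exponential time hypothesis (ETH). Without noise, the same approximation problem is NP-hard. For lattice Hamiltonians we also obtain an asymptotically exact front in near-linear time, with no limit on depth.

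## I. INTRODUCTION

The quality of a variational quantum algorithm depends on its ansatz. On noisy hardware each added gate brings both expressibility and error, so there is a trade-off between performance and cost. QAS tries to locate this trade-off automatically [1–3].

Li, Zeng and Ding recently introduced NA-QAS [4], which trains variable-depth circuits under bit-flip, depolarizing and thermal relaxation noise. It uses NSGA-II to minimize the loss together with a cost $\alpha N_{\rm CNOT}+\beta N_{\rm depth}$, and it performs well in simulations on three and four qubits. However, its search space contains $(3^n2^{n(n-1)/2})^l$ architectures with $l$ layers, each with a nonconvex training problem. Nothing guarantees that the returned front is close to the true one. To our knowledge, the same holds for later methods [5,6].

We supply such a guarantee. There are three contributions.

First, we show that noise bounds the number of useful gates. A single layer may contain $\Theta(n^2)$ consecutive CNOTs, so the light cone of one output can cover the whole register. Nevertheless, each output is determined up to a small error by a number of gates independent of $n$ (Lemma 1).

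Second, we obtain search algorithms that compete with every architecture and every choice of parameters. For classification, we give a polynomial-time approximation scheme for the Pareto front, valid for both training and test loss (Theorem 1). For a fixed lattice Hamiltonian, we give a near-linear-time search whose error in energy density tends to zero (Theorem 2).

Third, we prove that the classification result is nearly optimal under Pauli noise, and that it fails without noise unless P = NP (Theorem 3).

Section II discusses earlier work. Section III defines the problem and proves the upper bounds. Section IV proves the lower bounds and compares the guarantees. Section V concludes.

## II. RELATED WORK

### A. Search Space

Weight-sharing methods select subcircuits of a fixed large circuit [1,2]. NA-QAS lets the number of layers vary and allows any subset of qubit pairs in each layer [4]. Its successor ZX-QAS allows at most one CNOT per layer [5]. Structured pruning removes redundant gates from a trained circuit with a bounded change on the task [7]. Our pruning result bounds the number of gates that remain, uniformly over all circuits and data sets.

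### B. Search Strategy

Evolutionary, differentiable and reinforcement-learning searches are mostly assessed empirically [3]. Training a fixed variational circuit is NP-hard [8], although global optimization is possible when it has a constant number of parameters [9].

The closest classical result is the agnostic learning of two-layer networks with bounded fan-in and bounded output weights [10]. Like that work, we use the sampling argument of Maurey [11], whose $1/\varepsilon$ form for smooth losses appears in [12]. In our setting the fan-in is unbounded, and noise has to supply the bound. Fine-grained lower bounds for sparse regression are known [13]. Ours concerns additive error and a CNOT budget.

Theorem 2 combines a standard block decomposition [14] with a compactness argument that Alon used for bounded-degree graphs [15].

### C. Performance Evaluation

Pauli propagation estimates noisy expectation values by discarding strongly damped paths [16,17]. Most guarantees hold on average over circuits or inputs [17–20]. Worst-case guarantees are known for strong noise [16] and for sparsely placed non-Clifford gates [21].

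Lemma 1 borrows this truncation. The new steps are to turn it into a rule for deleting gates and to count the surviving gates by a linear-independence argument.

## III. METHODOLOGY

### A. Search Space of Quantum Architecture

A circuit on $n$ qubits has $l\in[l_{\min},l_{\max}]$ layers, where $l_{\min}\ge1$. Each layer applies one rotation $R_x$, $R_y$ or $R_z$ to every qubit, followed by a list of CNOT gates. We assume that allowed lists can be recognized efficiently and that every sublist of an allowed list is allowed. This covers the all-to-all space of [4] and its restriction to any hardware graph. The cost is

$$\mathcal C=\alpha N_{\rm CNOT}+\beta l,\qquad \alpha,\beta\ge0. \tag{1}$$

### B. Noise-Aware Quantum Neural Networks

#### 1. Noise model

Each gate is followed by a channel $\mathcal N$ on its own qubits. This channel may depend on the type and location of the gate, but not on its angle or on other gates. Let $\|O\|_{\rm P}$ be the sum of the absolute values of the Pauli coefficients of $O$. We assume that, for some $\delta\in(0,1]$,

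$$\|\mathcal N^\dagger(P)\|_{\rm P}\le1-\delta\quad\text{for every Pauli string }P\ne I. \tag{2}$$

We speak of *Pauli noise* if $\mathcal N^\dagger(P)$ is always a multiple of $P$.

The three channels of [4] act on observables as follows.

1. A bit flip multiplies each Pauli operator by a number in $[-1,1]$.
2. Depolarization with probability $0<p\le3/4$ multiplies $X$, $Y$ and $Z$ by $1-4p/3$.
3. Thermal relaxation multiplies $X$ and $Y$ by $e^{-T_g/T_2}$. It sends $Z$ to $e^{-T_g/T_1}Z\pm(1-e^{-T_g/T_1})I$.

Their composition, in any order, satisfies Eq. (2) with $\delta=(4p/3)e^{-T_g/T_1}$. The norm is multiplicative under tensor products, so the same $\delta$ holds after a CNOT. The noise is Pauli noise when $T_1=\infty$.

#### 2. Classifier and loss

A *model* $M$ consists of a circuit with its angles and a linear readout with $d$ outputs. If $\Phi$ is the noisy circuit and $\rho$ is the encoded sample, the prediction is

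$$f(\rho)=Wz(\rho)+b,\qquad z_v(\rho)=\mathrm{Tr}[Z_v\Phi(\rho)]. \tag{3}$$

We optimize over all readouts with $\sum_{c,v}|W_{cv}|\le R$ and $|b_c|\le R$, where $R\ge1$. This norm bound is our one addition to the classifier of [4]. Optimizing over the readout subsumes choosing the best of several supernets.

For a distribution $\mathcal D$ of labeled samples, the loss is

$$\mathcal E(M)=\mathbb E_{(\rho,y)\sim\mathcal D}\,\psi(f(\rho),y). \tag{4}$$

On $[-2R,2R]^d$ we assume that $\psi$ is efficiently computable and takes values in $[0,1]$, and that $\psi$ and its gradient are 1-Lipschitz in the Euclidean norm. Convexity is not required. Squared loss, cross-entropy and linear losses all qualify after a fixed shift and rescaling.

For the running time, we assume that any $q$-qubit marginal of a sample can be computed in time $2^{O(q)}\mathrm{poly}(n)$. This holds for product encodings and bounded-depth encodings, including noisy ones.

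#### 3. Noise-induced pruning

For $0<\eta\le1/2$, set $B=\lceil4/\delta\rceil\ge4$ and $T=\lceil\ln(1/\eta)\rceil\ge1$.

**Lemma 1.** *For every circuit with $l$ layers and every qubit $v$, there is a set $\Gamma_v$ of at most $G$ CNOT gates with the following property. Deleting any CNOTs outside $\Gamma_v$, together with their noise, changes $z_v(\rho)$ by at most $2\eta$ for every $\rho$. One can take*

$$G=16^{4B^lT}\ \text{ in general},\qquad G=(3T)^lB^{l(l+1)/2}\ \text{ for Pauli noise}. \tag{5}$$

*Proof.* Number the layers $j=1,\dots,l$ from last to first, and put $t_j=B^jT$. Propagate $Z_v$ backward gate by gate, expanding in Pauli strings without collecting terms. This produces a tree of paths. Each path carries a string and a coefficient, whose absolute value we call its weight.

A path *hits* a gate if its string is not the identity on the qubits of that gate. There are three cases.

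- A gate that is not hit leaves the path unchanged, because the adjoint of a channel is unital.
- A hit CNOT produces at most 16 children. By Eq. (2), their total weight is at most $1-\delta$ times that of the parent. The support grows by at most one qubit.
- A hit rotation produces at most 4 children, with total weight at most $\sqrt2$ times that of the parent. The support does not grow.

Stop a path immediately after its $t_j$-th CNOT hit in layer $j$. Let $\Gamma_v$ be the set of CNOTs hit anywhere in the resulting tree. Let $\tilde O$ be the sum of the paths that are never stopped.

*Truncation error.* A path that reaches the rotations of layer $j$ has support of size at most

$$u_j=1+t_1+\dots+t_j\le\tfrac43B^jT.$$

Since $u_1+\dots+u_{j-1}\le\frac{16}{9}B^{j-1}T$, the total weight entering layer $j$ is at most

$$2^{(u_1+\dots+u_{j-1})/2}\le e^{B^{j-1}T}.$$

The paths stopped in layer $j$ therefore have total weight at most

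$$e^{B^{j-1}T}(1-\delta)^{t_j}\le e^{-3B^{j-1}T}\le e^{-3jT}.$$

The remainder of the adjoint circuit does not increase the operator norm. Hence

$$\|\Phi^\dagger(Z_v)-\tilde O\|\le\sum_{j\ge1}e^{-3jT}\le e^{-T}\le\eta. \tag{6}$$

*Deletion.* No path in the tree hits a CNOT outside $\Gamma_v$. Deleting such gates leaves the tree, and hence $\tilde O$, unchanged. Equation (6) holds for both circuits, so their outputs differ by at most $2\eta$.

*Counting in general.* A path has at most $\sum_j(t_j+u_j)<4B^lT$ hits, each with at most 16 children. The tree therefore contains at most $16^{4B^lT}$ hits.

*Counting for Pauli noise.* Let $g_j$ be the number of gates of $\Gamma_v$ in layer $j$, and put $w_j=1+g_1+\dots+g_j$, with $w_0=1$. Each gate of $\Gamma_v$ adds at most one qubit to the union of the supports. The strings entering layer $j$ thus lie on a common set of at most $w_{j-1}$ qubits. Viewed as vectors over $\mathbb F_2$, they span a space of dimension at most $2w_{j-1}$.

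Index the CNOTs of layer $j$ in the order of propagation. Paths do not branch within this list, and CNOTs act linearly on strings. So there are linear maps $\phi_i$ such that an entering string $P$, if never stopped, hits gate $i$ exactly when $\phi_i(P)\ne0$. Let $F(P)$ consist of the first $t_j$ gates that $P$ hits, or all of them if there are fewer. The gates of $\Gamma_v$ in this layer are the union of the sets $F(P)$.

Choose entering strings $P_1,P_2,\dots$ greedily. Let $i_m$ be the largest index in this union that is not covered by $F(P_1),\dots,F(P_{m-1})$. Choose $P_m$ with $i_m\in F(P_m)$.

For $m'<m$ we have $i_m<i_{m'}$, $i_{m'}\in F(P_{m'})$ and $i_m\notin F(P_{m'})$. Hence $P_{m'}$ does not hit gate $i_m$, that is, $\phi_{i_m}(P_{m'})=0$. On the other hand, $\phi_{i_m}(P_m)\ne0$.

The chosen strings are therefore linearly independent, and the process ends after at most $2w_{j-1}$ steps. It follows that $g_j\le2w_{j-1}t_j$, so $w_j\le3t_jw_{j-1}$. Multiplying over $j$ gives Eq. (5). ∎

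### C. Multi-objective Optimization for Quantum Architecture Search

#### 1. Classification

Fix $\delta$, $l_{\max}$, $R$ and $d$. Implied constants may depend on these four numbers. For $0<\varepsilon\le1/2$, put

$$\eta=\frac{\varepsilon}{16R},\qquad k=\Big\lceil\frac{2R^2}{\varepsilon}\Big\rceil,\qquad K=kG,$$

where $G$ is given by Eq. (5) with $l=l_{\max}$. Thus

$$K=(1/\varepsilon)^{O(1)}\ \text{ in general},\qquad K=O\big(\varepsilon^{-1}\log^{l_{\max}}(1/\varepsilon)\big)\ \text{ for Pauli noise}. \tag{7}$$

The search has three steps. Call a qubit *active* if it is read or is touched by a CNOT, and put $q=k+2K$.

**Step 1: Enumeration.** List all models with at most $K$ CNOTs that satisfy the following conditions.

- The entries of $W$ are multiples of $R/k$, so at most $k$ qubits are read and at most $q$ are active.
- The biases are multiples of $\eta R/d$.
- Angles on active qubits are multiples of $2\pi/J$, where $J=\lceil\pi l_{\max}q/\eta\rceil$.
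- Inactive qubits receive only $R_z(0)$.

**Step 2: Fitness evaluation.** Compute the average loss of each candidate on the $S$ given samples to accuracy $\varepsilon/8$, simulating only its active qubits.

**Step 3: Front extraction.** For every $l$ and every $j\le K$, output the best candidate with $l$ layers and at most $j$ CNOTs.

**Theorem 1.** *The following hold for every $n$ and every distribution $\mathcal D$.*

*(a) For every model $M$, Step 1 lists a model $M'$ with the same number of layers, whose CNOTs are a subset of those of $M$, such that $\mathcal E(M')\le\mathcal E(M)+\varepsilon/2$.*

*(b) The search takes time $(n/\varepsilon)^{O(K)}S$. If $\mathcal D$ is uniform on the given samples, then for every model $M$ the output contains a model $M^*$ with*

$$l(M^*)=l(M),\qquad N_{\rm CNOT}(M^*)\le N_{\rm CNOT}(M),\qquad\mathcal E(M^*)\le\mathcal E(M)+\varepsilon. \tag{8}$$

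*In particular, $\mathcal C(M^*)\le\mathcal C(M)$ for all $\alpha,\beta\ge0$.*

*(c) For arbitrary $\mathcal D$, the same conclusion holds with probability at least $1-\gamma$, given $S=O(\varepsilon^{-2}[K\log(n/\varepsilon)+\log(1/\gamma)])$ independent samples.*

*Proof.* (a) Draw $k$ independent random matrices. Each has the single nonzero entry $R\,\mathrm{sign}(W_{cv})$ in position $(c,v)$ with probability $|W_{cv}|/R$, and is zero with the remaining probability. Let $\hat W$ be their average, and put $\hat f=\hat Wz+b$.

For every sample, $\mathbb E\hat f=f$ and $\mathbb E\|\hat f-f\|^2\le R^2/k$. Smoothness gives

$$\psi(\hat f,y)\le\psi(f,y)+\nabla\psi(f,y)\cdot(\hat f-f)+\tfrac12\|\hat f-f\|^2.$$

Averaging over $\hat W$ and $\mathcal D$ shows that some outcome $\hat W$ raises the loss by at most $R^2/2k\le\varepsilon/4$. Its entries are multiples of $R/k$, and their absolute values sum to at most $R$.

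Next, delete every CNOT outside the union of the sets $\Gamma_v$ over the qubits read by $\hat W$. At most $K$ CNOTs remain. By Lemma 1, the prediction moves by at most $2\eta R=\varepsilon/8$.

Rotations on inactive qubits do not affect the prediction, so reset them to $R_z(0)$. Each $z_v$ is 1-Lipschitz in each angle. Rounding the at most $l_{\max}q$ remaining angles therefore moves the prediction by at most $\eta R=\varepsilon/16$. Rounding the biases toward zero moves it by at most another $\varepsilon/16$. The four contributions sum to $\varepsilon/2$.

(b) The number of candidates is at most

$$l_{\max}(K+1)(l_{\max}n^2)^K\,(2dn+1)^k\,(3J)^{l_{\max}q}\,(2d/\eta+1)^d=(n/\varepsilon)^{O(K)}.$$

Each is evaluated in time $2^{O(q)}\mathrm{poly}(n)$ per sample. Given $M$, let $M^*$ be the output for $l(M)$ and $j=\min(K,N_{\rm CNOT}(M))$. The model $M'$ from part (a) competes for this position. If all estimates are accurate to $\varepsilon/4$, then $\mathcal E(M^*)\le\mathcal E(M')+\varepsilon/2$, which proves Eq. (8).

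(c) The candidates do not depend on the samples. By Hoeffding's inequality and a union bound, all their sample averages are within $\varepsilon/8$ of their true losses with probability at least $1-\gamma$. All estimates are then accurate to $\varepsilon/4$, and the argument of (b) applies. ∎

The theorem also controls accuracy. For labels $y=\pm1$, take $\psi$ proportional to a smooth ramp that equals 1 for $yf\le0$ and 0 for $yf\ge\mu$, and rescale $\varepsilon$ accordingly. For every $M$, the output then contains a model of no greater cost whose error rate is at most $\varepsilon+\Pr[yf_M<\mu]$.

#### 2. A fixed task Hamiltonian

The fitness in [4] is also written as the expectation value of a task Hamiltonian, and [5] applies it to ground-state problems. A fixed Hamiltonian cannot be sparsified like a trainable readout, so a different argument is needed.

Let the qubits occupy a set $V\subset\mathbb Z^D$ of $n$ sites. Let $H=\sum_{v\in V}h_v$, where $\|h_v\|\le1$ and $h_v$ acts within $\ell_\infty$ distance $r$ of $v$. The input is $|0\cdots0\rangle$, and $\mathcal E(A)=\langle H\rangle/n$ for a noisy circuit $A$.

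In this subsection, CNOTs may join any pairs of qubits, in any orientation and order. The noise is any computable channel that depends only on the gate type, and Eq. (2) is not needed. We allow $l_{\max}=\infty$. This matters because non-unital noise permits very long computations [22].

**Theorem 2.** *Fix $D$, $r$, the noise and the depth range. For every $\varepsilon>0$ there is a finite library of circuits with the following property. For all sufficiently large $n$, every $H$ and every circuit $A$, there is a circuit $A^*$ made of parallel copies of one library circuit and of idle qubits such that*

$$l(A^*)\le l(A),\qquad N_{\rm CNOT}(A^*)\le N_{\rm CNOT}(A),\qquad\mathcal E(A^*)\le\mathcal E(A)+\varepsilon.$$

*Moreover, a single algorithm outputs in time $O(n\log^2n)$ a list of circuits that achieves this for all $A$ with $\varepsilon=o(1)$, uniformly in $H$.*

*Proof.* Take $\eta\le\min(\varepsilon/16,1/2)$ to be the reciprocal of an integer, and assume $r\ge1$.

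*Blocks.* Partition $\mathbb Z^D$ into cubes of side $\lceil2Dr/\eta\rceil$. Each term is cut by at most $2Dr$ of the diagonal shifts of this partition, so some shift cuts at most $\eta n$ terms. Discard those terms, and round the others to a finite $\eta$-net of terms of norm at most 1. The result $\tilde H$ satisfies $\|H-\tilde H\|\le2\eta n$.

It is a sum over disjoint blocks, each with at most $\nu$ sites, where $\nu$ is the volume of a cube. Up to translation, there are finitely many block types $\tau$. Let $x_\tau$ be the fraction of sites in blocks of type $\tau$, and put $\tilde{\mathcal E}=\langle\tilde H\rangle/n$.

*Levels.* Put $c=N_{\rm CNOT}/n$. If $c<\eta/\nu$, delete all CNOTs. This affects blocks containing at most $2\eta n$ sites, so it changes $\tilde{\mathcal E}$ by at most $4\eta$. Define the level $i$ to be 0 if now $c=0$, and otherwise by

$$(1-\eta)^{1-i}\le c\nu/\eta<(1-\eta)^{-i}.$$

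Then $i'\le i$ implies $(1-\eta)c'\le c$.

*Library.* Divide the bounded set of vectors $(x,\tilde{\mathcal E})$ into finitely many cells of $\ell_1$ diameter at most $\eta$. For each cell, consider all pairs $(H,A)$, of all sizes, that fall into it after the deletion above. Their values $(l,i)$ form a subset of $\mathbb N^2$, which has finitely many minimal elements by Dickson's lemma.

Choose one pair for each minimal element. Round its angles to rational multiples of $\pi$, changing $\tilde{\mathcal E}$ by at most $\eta$. These circuits, with their block types, form the library.

*Tiling.* Given $(H,A)$, choose a library circuit from the same cell with $l'\le l$ and $i'\le i$. Let it have $n'$ qubits, and take $\lfloor(1-\eta)n/n'\rfloor$ copies. They contain at most $(1-\eta)c'n\le cn$ CNOTs. For $n\ge n'/\eta$, they contain $N\ge(1-2\eta)n$ qubits.

For each type, place as many blocks of the copies as possible on distinct blocks of $\tilde H$ of that type. Place the other qubits of the copies on arbitrary unused sites. The remaining sites receive $R_z(0)$ in each of the $l'$ layers.

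The unmatched blocks of $\tilde H$ contain $\sum_\tau(nx_\tau-Nx'_\tau)_+\le3\eta n$ sites. The unmatched blocks of the copies contain $\sum_\tau(Nx'_\tau-nx_\tau)_+\le\eta n$ sites. Each site carries a term of norm at most 1, so

$$\tilde{\mathcal E}(A^*)\le(N/n)\tilde{\mathcal E}'+4\eta\le\tilde{\mathcal E}'+6\eta\le\tilde{\mathcal E}(A)+12\eta.$$

The last step accounts for the cell, the angle rounding and the CNOT deletion. Passing back to $H$ costs $4\eta$, which proves the first claim.

*Algorithm.* At stage $s$, enumerate all $\eta\in\{1/2,\dots,1/s\}$, all lists of at most $s$ block types, and all circuits on those blocks with at most $s$ layers and angles in $(\pi/s!)\mathbb Z$. Tile with each one as above. The resulting state is a product over copies, so its energy can be evaluated term by term.

Stage $s$ takes time $F(s)\,n\log n$ for some increasing time-constructible function $F$. Run the largest stage with $F(s)\le\log n$. Every fixed library is included once $n$ is large enough, so the error tends to zero uniformly in $H$. ∎

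This proof gives no explicit rate of convergence. In Alon's analogous statement for graphs, no computable bound exists [23].

## IV. EVALUATION

We evaluate Theorem 1 against lower bounds. Throughout this section we use the all-to-all space of [4], $d=R=1$, labels $\pm1$ and the squared loss. Normalizing the loss only rescales $\varepsilon$.

**Theorem 3.** *In (a) and (b), fix any depth range. Let each gate be followed, on each of its qubits, by a fixed Pauli channel with $\mathcal N^\dagger(Z)=\lambda Z$ for a rational $\lambda\in(0,1)$.*

*(a) For every small $\varepsilon$, there is a data set on which every model within $\varepsilon$ of the optimal loss has $\Omega(1/\varepsilon)$ CNOTs.*

*(b) Assume ETH, and let $\mu>0$ and a computable function $F$ be arbitrary. Given $S$ samples and a CNOT budget, no algorithm finds a model within the budget and within $\varepsilon$ of the best such loss in time $F(1/\varepsilon)(nS)^{\varepsilon^{-1+\mu}}$.*

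*(c) Without noise and with one layer, for every fixed $\eta\in(0,1/12)$, it is NP-hard to distinguish optimal loss at most $4\eta$ from optimal loss at least $1-8\eta$.*

### A. CNOT Count

Put $\Lambda=\lambda^{2l_{\min}+1}$. The construction has $k$ *colors*. Each color has a nonempty set of *candidates*, and each candidate $a$ owns two qubits.

A sample assigns to $a$ a feature $\varphi_a=\pm1$ and an independent uniform mask $m_a=\pm1$. The two qubits of $a$ are prepared in $Z$ eigenstates with eigenvalues $m_a$ and $m_a\varphi_a$.

We use real targets $y\in[-1,1]$. Replacing $y$ by a random label $\pm1$ with mean $y$ adds the same constant to the loss of every model. For our targets, this can be done exactly with $O(k)$ copies of each sample.

Choose one candidate $a_c$ of each color $c$. The corresponding *reference model* has $l_{\min}$ layers of $R_z(0)$. Its last layer has one CNOT on each chosen pair, and it reads each target qubit with weight $1/k$. It uses $k$ CNOTs and outputs

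$$f=\frac\Lambda k\sum_c\varphi_{a_c}. \tag{9}$$

Now consider any model, and form the graph whose edges are its CNOTs. Each $z_v$ depends only on the inputs in the connected component of $v$. Call a candidate *joined* if its two qubits lie in one component. A component with $j$ joined candidates needs at least $2j-1$ CNOTs.

Let $\bar f$ be the average of $f$ over the masks. Within a component, a qubit of an unjoined candidate carries an independent uniform bit. Hence $\bar f$ is a constant plus a sum over components, each term depending only on the features of the candidates joined there. By Jensen's inequality, the loss is at least $\mathbb E(\bar f-y)^2$.

**Test 0.** Draw independent signs $\xi_c$. Give every candidate of color $c$ the feature $\xi_c$, and set $y=(\Lambda/k)\sum_c\xi_c$.

*Proof of Theorem 3(a).* Use Test 0 alone, on which the reference model has zero loss. Call a color *missed* if it has no joined candidate. For a missed color, the Fourier coefficient of $\xi_c$ in $\bar f-y$ is $-\Lambda/k$.

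A model with at most $k/2$ CNOTs misses at least $k/2$ colors. By Parseval's identity, its loss is at least $\Lambda^2/2k$. Take $k=\lfloor\Lambda^2/4\varepsilon\rfloor$. ∎

### B. Search Time

We use the following theorem of Guruswami, Lin, Ren, Sun and Wu [24] on binary constraint satisfaction problems (2-CSPs). Under ETH, there is a constant $\zeta>0$ with the following property. Given a satisfiable 2-CSP with $\kappa$ variables, $O(\kappa)$ constraints and an alphabet of size $N$, finding an assignment that violates at most a fraction $\zeta$ of the constraints requires time $F(\kappa)N^{\kappa^{1-o(1)}}$, for every computable $F$.

*Proof of Theorem 3(b).* Take such an instance, and list every constraint in both orientations. Each variable $x$ then appears equally often, say $d_x$ times, in the first and in the second position.

Give each oriented constraint a color whose candidates are its satisfying pairs. Give each variable $x$ a total of $d_x$ colors whose candidates are the letters of the alphabet. There are $k=O(\kappa)$ colors, half of each kind. The CNOT budget is $k$.

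**Tests $s=1,2$.** For each $x$, draw a uniform bijection between its colors and the oriented constraints having $x$ in position $s$. This matches all colors in pairs. Draw an independent sign $\chi_{e,\sigma}$ for each matched pair $e$ and each letter $\sigma$. Within $e$, a constraint candidate with $s$-th entry $\sigma$ gets the feature $\chi_{e,\sigma}$, and the variable candidate $\sigma$ gets $-\chi_{e,\sigma}$. The target is $y=0$.

Mix the three tests equally, so that the loss is $L=(L_0+L_1+L_2)/3$. By Eq. (9), the reference model of a satisfying assignment has zero error on every sample.

*Most colors are reliable.* Consider any model with at most $k$ CNOTs. Call a color *good* if it has exactly one joined candidate $a$, and no other joined candidate shares the component of $a$. That component contributes a constant plus $w_a\varphi_a$ to $\bar f$, with the same $w_a$ in all tests. Call the color *reliable* if also $w_a\ge\omega$, where $\omega=\Lambda/2k$.

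Suppose $n_0$ colors are missed and $n_1$ are good but unreliable. Parseval's identity in Test 0 gives $L_0\ge\omega^2(n_0+n_1)$.

Let $p$ be the number of joined candidates, and let $p'$ of them share a component with another. Since $2j-1\ge3j/2$ for $j\ge2$, the budget gives $p+p'/2\le k$. Also $p\ge k-n_0$, so $p'\le2n_0$. At most $p-(k-n_0)\le n_0$ colors have two or more joined candidates. Thus at most $4n_0$ colors are not good, and at most $4L_0/\omega^2$ are not reliable.

*Decoding.* Choose a representative candidate of each color, taking a joined one whenever possible. In Test $s$, fix the bijections. Consider a matched pair of reliable colors whose representatives give different letters to their common variable. This pair contributes two distinct signs $\chi_{e,\sigma}$ to $\bar f$, each with a coefficient of magnitude at least $\omega$. No other term of $\bar f$ involves these signs.

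By Parseval's identity, the expected number of disagreeing pairs in Test $s$, reliable or not, is at most

$$\frac{L_s}{2\omega^2}+\frac{4L_0}{\omega^2}.$$

Assign to each variable the representative of one of its colors, chosen uniformly. A constraint's representative disagrees with this assignment in position $s$ with the same probability that it disagrees with its partner in Test $s$. The constraint is satisfied if both positions agree.

The expected number of violated oriented constraints is therefore at most $24L/\omega^2$. There are $k/2$ oriented constraints, so the expected violated fraction is at most

$$192\,kL/\Lambda^2. \tag{10}$$

Trying all of the at most $k^k$ choices finds an assignment that meets this bound.

*A small data set.* Put $\varepsilon=\zeta\Lambda^2/(384k)$. Fix a test and its bijections. Every input bit is then, up to sign, a product of the independent signs $m,\xi,\chi$.

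Each $z_v$ is bounded by 1 and depends on at most $k+1$ input bits, so its Fourier $\ell_1$ norm is at most $2^{(k+1)/2}$. The Fourier $\ell_1$ norm of $(f-y)^2$ is therefore at most $(2+2^{(k+1)/2})^2\le2^{k+3}$.

Replace the independent signs by a sample space in which every nontrivial product has mean of magnitude at most $2^{-k-3}\varepsilon$. Such a space can be constructed in time polynomial in the number of signs and the inverse bias [25]. This changes the loss of every model within the budget by at most $\varepsilon$, and the reference model still has zero error.

Listing all tests and bijections, with repetitions to equalize their weights, gives $n\le2kN^2$ and $S\le F'(k)N^{O(1)}$ for a computable $F'$.

An $\varepsilon$-optimal model on this data set has $L\le2\varepsilon$. By Eq. (10), it yields an assignment violating at most a fraction $\zeta$ of the constraints. An algorithm as in (b) would find it in time $F''(\kappa)N^{O(\kappa^{1-\mu})}$, contradicting [24]. ∎

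### C. The Noiseless Case

*Proof of Theorem 3(c).* Håstad [26] proved that, for linear equations modulo 2 with exactly three variables each, it is NP-hard to distinguish two cases. In the first, a fraction $1-\eta$ of the equations can be satisfied. In the second, no more than a fraction $1/2+\eta$ can be satisfied.

Use one qubit per variable and one sample per equation. Set the three qubits of the equation to $|1\rangle$ and the others to $|0\rangle$. The label is $+1$ if the right-hand side is 0, and $-1$ otherwise. For a set $U$ of qubits, the value $\chi_U$ of $\prod_{v\in U}Z_v$ equals the label exactly when the indicator vector of $U$ satisfies the equation.

In the first case, take $U$ from the good assignment. Apply CNOTs from the other elements of $U$ onto its largest element, and read that qubit. If $U$ is empty, use the bias instead. The loss is at most $4\eta$.

In the second case, complementing $U$ flips every equation, so $|\mathbb E\,y\chi_U|\le2\eta$ for all $U$. In a noiseless one-layer circuit, every $z_v$ is some $\chi_U$ times a constant in $[-1,1]$. Hence $\mathbb E\,yf\le4\eta$, and the loss is at least $1-8\eta$. ∎

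### D. Comparison

Table I collects the classification guarantees.

**TABLE I.** Guarantees at fixed noise level, maximum number of layers and readout norm.

| Setting | Distance from the optimal loss | CNOT count | Exponent of $n$ in the search time |
|---|---|---|---|
| NA-QAS [4] | No bound | Up to $l\,n(n-1)/2$ | Set by the search budget |
| Theorem 1, all three channels | $\varepsilon$ | $\mathrm{poly}(1/\varepsilon)$ | $\mathrm{poly}(1/\varepsilon)$ |
| Theorem 1, Pauli noise | $\varepsilon$ | $\varepsilon^{-1}\mathrm{polylog}(1/\varepsilon)$ | $\varepsilon^{-1}\mathrm{polylog}(1/\varepsilon)$ |
| Theorem 3, Pauli noise (lower bounds) | $\varepsilon$ | $\Omega(1/\varepsilon)$ | $\varepsilon^{-1+o(1)}$ under ETH |

These are worst-case statements about scaling. The constants in Eq. (5) are very large at realistic noise rates. We make no claim about speed or accuracy on the three- and four-qubit benchmarks of [4].

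## V. CONCLUSION

With a bounded number of layers and a bounded readout, the Pareto front sought by NA-QAS can be approximated in polynomial time to any fixed accuracy, with no excess cost. Noise makes this possible: it limits each output to a bounded set of relevant gates, whereas the noiseless problem is NP-hard to approximate. Under Pauli noise, the worst-case CNOT count is $\varepsilon^{-1\pm o(1)}$, and under ETH so is the optimal exponent of the search time. For lattice Hamiltonians, copies of one small circuit asymptotically match circuits of any depth.

Three questions remain open: the exact exponent when $T_1<\infty$, the best dependence on $\delta$ and $l_{\max}$, and whether Theorem 2 admits an explicit rate.

**DATA AVAILABILITY**

All results are analytical. No data were generated and no simulations were run.
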